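\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\divis}{div}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\wt}{\widetilde}
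\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{Symplectic leaves of meromorphic matrix algebras\\ over an elliptic curve: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hua and Polishchuk on the symplectic leaves of the space of injective maps $E\to E(D)$ and of its projectivization, where $E$ is a stable bundle on an elliptic curve. The image of the Poisson tensor is found from the right exactness of $H^1$ on a curve. The smoothness and connectedness of the projective leaves, their tangent spaces, and the smoothness of their families all come from one bilinear equation. Stacks, derived geometry and Fourier--Mukai transforms are not used.
\end{abstract}

\section{Introduction}

This paper revisits the main result of \cite{HP2}. Let $C$ be a complex elliptic curve, $E$ a stable bundle on $C$ of rank $r$ and degree $d$, and $D$ a divisor of degree $k>0$. The vector space $A=\Hom(E,E(D))$ carries a quadratic Poisson structure, which descends to $M=\PP A$. It goes back to Sklyanin \cite{Skl} and Cherednik, and was interpreted in terms of vector bundles by Hurtubise and Markman \cite{HM1}. Hua and Polishchuk recovered it from the shifted Poisson structure of \cite{HP1}, and used this to classify the symplectic leaves of the open subsets $A^\reg\subset A$ and $M^\reg\subset M$ formed by injective maps.

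To state their result, let $\nu=(\nu_1\ge\ldots\ge\nu_n>0)$ be a partition of $rk$, and let $\Lambda_\nu=(\lambda^1,\ldots,\lambda^n)$, where $\lambda^i$ is a partition of $\nu_i$. Write $l_{\max}(\Lambda_\nu)$ for the largest of the lengths $l(\lambda^i)$. A torsion sheaf has \emph{type} $(\nu,\Lambda_\nu)$ if it is isomorphic to
\begin{equation}\label{Tx}
T_x=\bigoplus_{i=1}^n\bigoplus_{j=1}^{l(\lambda^i)}\cO_{\lambda^i_jx_i}
\end{equation}
for some tuple $x=(x_1,\ldots,x_n)$ of distinct points. Pairs that differ by a renumbering of the indices $i$ are identified. Inside the symmetric power $S^{rk}C$, the divisors $\sum\nu_ix_i$ with distinct $x_i$ that are linearly equivalent to $rD$ form a locally closed subvariety $S^{rD}_\nu C$. Finally, set
\[
\delta:M^\reg\to S^{rk}C,\quad [\phi]\mapsto\divis(\det\phi),
\qquad
F_T=\{[\phi]\in M^\reg\mid \coker\phi\simeq T\}.
\]

\begin{theorem*}[Hua--Polishchuk]
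The symplectic leaves of $M^\reg$ are the nonempty sets $F_T$. Call the type of $T$ the topological type of the leaf $F_T$.
\begin{enumerate}
\item[(1)] The topological types that occur are exactly the pairs $(\nu,\Lambda_\nu)$ with $l_{\max}(\Lambda_\nu)\le r$.
\item[(2)] For each such pair, the union $M_{\nu,\Lambda_\nu}$ of all leaves of that type is a smooth locally closed subvariety, and $\delta:M_{\nu,\Lambda_\nu}\to S^{rD}_\nu C$ is smooth and surjective.
\item[(3)] Let $S\subset A^\reg$ be a nonempty fiber of $\det:A\to H^0(C,\cO(rD))$, with projection $\pi:S\to M^\reg$. For a leaf $F$ of $M^\reg$, every connected component of $\pi^{-1}(F)$ is a leaf of $A^\reg$. Every leaf of $A^\reg$ is of this form.
\end{enumerate}
\end{theorem*}

The first assertion and part (1) are Theorem \ref{leaves}, part (2) then follows from Theorem \ref{fibration}, and part (3) is Corollary \ref{affine}. As in \cite{HP2}, the topological type is a combinatorial label. It is not the homeomorphism type: for $r=1$ all leaves are points.

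In \cite{HP2}, $F_T$ appears as the coarse moduli space of the truncation of a $0$-shifted symplectic derived stack. Obstruction theories, gerbes and algebraic spaces are used to show that it is a smooth symplectic scheme, and part (2) goes through a stratification of the stack of torsion sheaves. We replace all this by two observations. First, with $\fg=\mathscr{E}nd(E)$, the image of the Poisson tensor at $[\phi]$ is $H^0(\fg\phi+\phi\fg)/\CC\phi$, essentially because torsion sheaves have no $H^1$. Second, the equation $q\phi=0$ for
\[
E\xrightarrow{\ \phi\ }E(D)\xrightarrow{\ q\ }T_x
\]
is linear in each of $\phi$ and $q$. Solving it for $\phi$ and for $q$ proves the smoothness of the leaves and of their families at once. Differentiating it shows that the tangent space to $F_T$ is also $H^0(\fg\phi+\phi\fg)/\CC\phi$.

Several of the ideas have precedents. The parametrization of $F_T$ by surjections $q$ is used in \cite[Prop.~3.7, Rem.~3.8]{HP2} to prove connectedness. Our proof of non-emptiness is that of \cite[Thm.~3.6]{HP2}, with a direct argument in place of Oda's theorem \cite{Oda}. The formula for the image of the Poisson tensor is a sheaf version of the description of leaves by double cosets \cite{STS}; its analogue for matrix polynomials is due to Shapiro \cite[Prop.~2.5]{Sh}. For moduli of principal bundles with a meromorphic automorphism, Hurtubise and Markman \cite{HM2} showed that the components of the loci with fixed singularities are leaves. More recently, the leaves of the Feigin--Odesskii brackets \cite{FO} on spaces of extensions were described by Chirvasitu, Kanda and Smith \cite{CKS}, by Chirvasitu \cite{Ch}, and, using a spectral sequence, by Gorodetsky and Markarian \cite{GM}. To carry those descriptions over to $M$ one needs the invariance of the bracket under autoequivalences \cite[Thm.~5.1]{HP2}, and parts (2) and (3) would still require separate arguments.

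In Section \ref{sec:poisson} we define the bracket and find the image of the Poisson tensor. Section \ref{sec:leaves} contains the proof of the Main Theorem.

\paragraph{Notations and standard facts.}
Varieties are reduced but may be reducible, and locally closed subsets are given the reduced structure. Besides Riemann--Roch and Serre duality we use the following.
\begin{enumerate}
\item[(A)] A stable bundle on $C$ has coprime rank and degree, and is determined up to isomorphism by its rank and determinant (\cite{At}, \cite[Appendix~A]{Tu}).
\item[(B)] A stable bundle has only scalar endomorphisms. A semistable bundle of coprime rank and degree is stable. Stability is open in flat families \cite[Prop.~2.3.1]{HL}.
\item[(C)] If a complex Poisson manifold is partitioned into connected submanifolds whose tangent spaces are the images of the Poisson tensor, then these are its symplectic leaves. Indeed, each of them is open in a leaf, and leaves are connected.
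\end{enumerate}
All our leaves will be smooth locally closed subvarieties, so they are also leaves in the algebraic sense of \cite{HP2}.

\section{The Poisson structure on meromorphic endomorphisms}\label{sec:poisson}

We first write down the bracket and, for completeness, check that it is Poisson. We then compute the image of the Poisson tensor at an injective map.

\subsection{The bracket on $A$ and $M$}

Cover $C$ by two affine open sets $U_+,U_-$ and put $U=U_+\cap U_-$. For a coherent sheaf, $H^1$ is the space of sections over $U$ modulo those coming from $U_+$ and $U_-$. Fix an isomorphism $H^1(\cO)\simeq\CC$ and let $\int:\Gamma(U,\cO)\to\CC$ be the resulting functional. By Serre duality, the pairing
\[
\lan\psi,v\ran=\int\tr(\psi v),\qquad \psi\in\Gamma(U,\fg(-D)),\quad v\in\Gamma(U,\fg(D)),
\]
identifies $A^*$ with $H^1(\fg(-D))$.

Write $\fg=\cO\oplus\fs$, where $\fs$ is the trace-free part, and let $\pr:\fg\to\fs$ be the projection. We have $H^0(\fs)=0$ by (B), and hence $H^1(\fs)=0$ by Riemann--Roch. So every section $y$ of $\fs\oplus\fs$ over $U$ is uniquely a sum $y^++y^-$ with $y^\pm$ regular on $U_\pm$.

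The sheaf of Lie algebras $\fs\oplus\fs$ acts on $\fg(D)$ by $(a,b)\cdot v=av-vb$. For $\phi\in A$ define
\[
m_\phi:\fg(-D)\to\fs\oplus\fs,\qquad m_\phi(\psi)=\big(\pr(\phi\psi),\pr(\psi\phi)\big).
\]
Since $\tr(\phi\psi)=\tr(\psi\phi)$, we have $m_\phi(\psi)\cdot\phi=0$. For $\psi\in\Gamma(U,\fg(-D))$ we may therefore set
\begin{equation}\label{Pi}
\wt\Pi_\phi(\psi)=m_\phi(\psi)^-\cdot\phi=-\,m_\phi(\psi)^+\cdot\phi .
\end{equation}
The two expressions show that $\wt\Pi_\phi(\psi)$ is regular on all of $C$, and that it vanishes if $\psi$ is regular on $U_+$ or on $U_-$. Thus $\wt\Pi_\phi$ is a linear map $A^*\to A$. It is quadratic in $\phi$, so $\wt\Pi$ descends to a tensor $\Pi$ on $M$. Explicitly, $\Pi_{[\phi]}:\phi^\perp\to A/\CC\phi$ is induced by $\wt\Pi_\phi$.

\begin{remark}
These are the structures considered in \cite[Sec.~2.2]{HP2}. On $A$, formula \eqref{Pi} is the definition given there. On $M$, the tensor of \cite{HP1,HP2} sends $\psi\in\phi^\perp$ to $\alpha_+\phi+\phi\beta_+$, where $\alpha_\pm,\beta_\pm\in\Gamma(U_\pm,\fg)$ satisfy $\alpha_+-\alpha_-=-\phi\psi$ and $\beta_+-\beta_-=\psi\phi$. Here $(-\pr\alpha_+,\pr\beta_+)=m_\phi(\psi)^+$, and $\tr(\alpha_++\beta_+)=\tr(\alpha_-+\beta_-)$ is constant. So this tensor agrees with \eqref{Pi} modulo $\CC\phi$.
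\end{remark}

The next fact is known (\cite{HM1}, \cite[Thm.~2.7]{HP2}). The proof below is the usual computation with a pair of isotropic subalgebras, cf.\ \cite{STS}.

\begin{prop}\label{jacobi}
The tensor $\wt\Pi$, and hence $\Pi$, is a Poisson structure.
\end{prop}

\begin{proof}
The form $((a,b),(a',b'))=\int\tr(aa'-bb')$ on $\Gamma(U,\fs\oplus\fs)$ is symmetric and invariant. The two subalgebras $\Gamma(U_\pm,\fs\oplus\fs)$ are isotropic, and $(m_v(\psi),y)=\lan\psi,y\cdot v\ran$. Take linear functions $f_i=\lan\psi_i,\cdot\ran$ on $A$, $i=1,2,3$, and put $\xi_i=m_\phi(\psi_i)$, so that $\xi_i\cdot\phi=0$. At the point $\phi$,
\[
\{f_1,f_2\}=\lan\psi_1,\wt\Pi_\phi(\psi_2)\ran=(\xi_1,\xi_2^-)=(\xi_1^+,\xi_2).
\]
Hence $\{f_1,f_2\}+\{f_2,f_1\}=(\xi_1,\xi_2)=\lan\psi_1,\xi_2\cdot\phi\ran=0$.

The derivative of $\{f_1,f_2\}$ along $v\in A$ is $\lan\psi_1,\xi_2^-\cdot v\ran+\lan\psi_2,\xi_1^+\cdot v\ran$. To obtain $\{\{f_1,f_2\},f_3\}$ we take $v=\wt\Pi_\phi(\psi_3)$, written as $-\xi_3^+\cdot\phi$ in the first term and as $\xi_3^-\cdot\phi$ in the second. The cyclic sum is then
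\[
\sum_{\rm cyc}\lan\psi_1,[\xi_3^+,\xi_2^-]\cdot\phi\ran
=\sum_{\rm cyc}(\xi_1,[\xi_3^+,\xi_2^-])
=(\xi_1,[\xi_3,\xi_2])
=\lan\psi_1,[\xi_3,\xi_2]\cdot\phi\ran=0 .
\]
For the second equality, expand each $\xi_i$ as $\xi_i^++\xi_i^-$. The six terms with mixed signs occur once on each side, and the other two vanish by isotropy.
\end{proof}

\subsection{The image of the Poisson tensor}

For $\phi\in A^\reg$ let $\fg\phi+\phi\fg\subset\fg(D)$ be the subsheaf of sections locally of the form $v=a\phi+\phi b$ with $a,b\in\fg$, and put
\[
W_\phi=H^0(\fg\phi+\phi\fg)\subset A .
\]
For such $v$ the function $\tau(v)=\tr(\phi^{-1}v)=\tr a+\tr b$ is regular. In particular, $\tau$ defines a linear functional on $W_\phi$, with $\tau(\phi)=r$.

\begin{prop}\label{image}
For $\phi\in A^\reg$ one has
\[
\im\wt\Pi_\phi=\ker(\tau:W_\phi\to\CC),\qquad \im\Pi_{[\phi]}=W_\phi/\CC\phi .
\]
\end{prop}

\begin{proof}
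Let $K$ and $N$ be the kernel and the image of the sheaf map $\fs\oplus\fs\to\fg(D)$, $y\mapsto y\cdot\phi$. Then $\fg\phi+\phi\fg=\cO\phi+N$ and $\tau(N)=0$, so $\ker(\tau:W_\phi\to\CC)=H^0(N)$. By \eqref{Pi}, this space contains $\im\wt\Pi_\phi$.

The map $m_\phi:\fg(-D)\to K$ is surjective at the generic point: if $a,b$ are trace-free and $a\phi=\phi b$, then $(a,b)=m_\phi(\phi^{-1}a)$. Its cokernel is therefore torsion. As $H^1$ is right exact on a curve,
\begin{equation}\label{onto}
m_\phi:H^1(\fg(-D))\to H^1(K)\quad\text{is surjective.}
\end{equation}
Now let $v\in H^0(N)$. Since $U_\pm$ are affine, there are $y^\pm\in\Gamma(U_\pm,\fs\oplus\fs)$ with $v=y^-\cdot\phi=-y^+\cdot\phi$. Then $y^++y^-\in\Gamma(U,K)$, and \eqref{onto} gives
\[
y^++y^-=m_\phi(\psi)+\kappa^++\kappa^-,\qquad \kappa^\pm\in\Gamma(U_\pm,K),
\]
for some $\psi$. Thus $\wt\Pi_\phi(\psi)=(y^--\kappa^-)\cdot\phi=v$. This proves the first formula.

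It follows that $W_\phi=\CC\phi\oplus\im\wt\Pi_\phi$. By skew-symmetry $\ker\wt\Pi_\phi=(\im\wt\Pi_\phi)^\perp$, which is not contained in the hyperplane $\phi^\perp$ because $\phi\notin\im\wt\Pi_\phi$. Hence $\wt\Pi_\phi(\phi^\perp)=\im\wt\Pi_\phi$, and the second formula follows.
\end{proof}

\section{Symplectic leaves}\label{sec:leaves}

In view of (C) and Proposition \ref{image}, the main task is to show that $F_T$ is smooth and connected, with tangent spaces $W_\phi/\CC\phi$. We treat all sheaves of one type together. In Section \ref{sec:nonempty} we introduce a space of surjections, and in Section \ref{sec:strata} we map it smoothly onto the locus of maps with cokernel of that type. The leaves are identified in Sections \ref{sec:proj} and \ref{sec:aff}.

Fix a pair $(\nu,\Lambda_\nu)$ and let
\[
B=\Big\{x\in C^n\ \Big|\ x_i\ne x_j\text{ for }i\neq j,\ \ \sum\nu_ix_i\sim rD\Big\}.
\]
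The map $B\to S^{rD}_\nu C$ that forgets the numbering of the points is a finite \'etale Galois covering, whose group $G$ consists of the permutations preserving $\nu$. The variety $B$ is smooth and nonempty. Indeed, $x\mapsto\cO(\sum\nu_ix_i)$ is, up to translation, a surjective homomorphism $C^n\to\Pic^{rk}(C)$, so its fibers are smooth of dimension $n-1$. Its restriction to a diagonal $x_i=x_j$ is a map of the same form, so each fiber meets that diagonal in dimension $n-2$.

By the Smith normal form over the local rings of $C$, the cokernel of $\phi\in A^\reg$ has a unique type, and its underlying divisor is $\divis(\det\phi)\sim rD$. So the cokernels of type $(\nu,\Lambda_\nu)$ are among the sheaves $T_x$ of \eqref{Tx} with $x\in B$.

\subsection{Non-emptiness}\label{sec:nonempty}

The sheaves $\cO_{jx_i}$ and $T_x$ form flat families over $B$. For any vector bundle $V$ on $C$, the spaces $\Hom(V,\cO_{jx_i})$, and hence the spaces $\Hom(V,T_x)$, form vector bundles over $B$. Let $\cH\to B$ be the bundle with fibers $\Hom(E(D),T_x)$, and put
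\[
\cQ=\{(x,q)\in\cH\mid q\text{ is surjective and }\ker q\simeq E\}.
\]

\begin{prop}\label{nonempty}
The subset $\cQ$ is open in $\cH$. For each $x\in B$, its fiber $\cQ_x$ is nonempty if and only if $l_{\max}(\Lambda_\nu)\le r$.
\end{prop}

\begin{proof}
The surjections form an open subset of $\cH$. Over it the kernels form a flat family of bundles of rank $r$ and determinant $\det E$. By (A), such a bundle is isomorphic to $E$ exactly when it is stable, and this is an open condition by (B).

The stalk of $T_x$ at $x_i$ needs $l(\lambda^i)$ generators, so the inequality is necessary. For the converse, take an isogeny $p:C'\to C$ of degree $r$. For every line bundle $L$ on $C'$, the bundle $p_*L$ has rank $r$ and degree $\deg L$. It is semistable: a destabilizing subbundle would pull back to one of $p^*p_*L$, which is a direct sum of translates of $L$, all of the same degree.

Take $\deg L=d+rk$. Twisting $L$ by $p^*\eta$, with $\eta\in\Pic^0(C)$, multiplies $\det p_*L$ by $\eta^r$. So we can arrange that $\det p_*L\simeq\det E(D)$, and then $p_*L\simeq E(D)$ by (A) and (B). Since $l(\lambda^i)\le r$, there are distinct points $z_{ij}\in p^{-1}(x_i)$, $1\le j\le l(\lambda^i)$. For $Z=\sum\lambda^i_jz_{ij}$, the push-forward of $L\to L|_Z$ is a surjection $E(D)\to T_x$. Its kernel $p_*(L(-Z))$ is semistable of rank $r$ and degree $d$, hence stable.
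\end{proof}

\subsection{Stratification of $M^\reg$}\label{sec:strata}

Assume from now on that $l_{\max}(\Lambda_\nu)\le r$, and set
\[
X=\{([\phi],x)\in M^\reg\times B\mid\coker\phi\simeq T_x\}.
\]
The fiber of $X$ over $x\in B$ is $F_{T_x}$. The image of $X$ in $M^\reg$ is the union $M_{\nu,\Lambda_\nu}$ of the sets $F_T$ with $T$ of type $(\nu,\Lambda_\nu)$.

\begin{lemma}\label{locclosed}
The subsets $X$ and $M_{\nu,\Lambda_\nu}$ are locally closed, and $X\to M_{\nu,\Lambda_\nu}$ is \'etale.
\end{lemma}

\begin{proof}
The variety $Y=\{([\phi],x)\in M^\reg\times B\mid\delta([\phi])=\sum\nu_ix_i\}$ is an \'etale $G$-covering of $\delta^{-1}(S^{rD}_\nu C)$. For $1\le i\le n$ and $1\le j\le rk$, the function
\[
h_{ij}=\dim\Hom(\coker\phi,\cO_{jx_i})
=\dim\ker\big(\Hom(E(D),\cO_{jx_i})\xrightarrow{\circ\phi}\Hom(E,\cO_{jx_i})\big)
\]
is upper semicontinuous on $Y$. If $\mu$ is the partition describing $\coker\phi$ at $x_i$, then $h_{ij}=\sum_t\min(j,\mu_t)$, and these numbers determine $\mu$. So $X\subset Y$ is defined by equations $h_{ij}=c_{ij}$ for certain constants $c_{ij}$.

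Let $Y'\subset Y$ be defined by the single equation $\sum h_{ij}=\sum c_{ij}$. It is a difference of two $G$-invariant closed sets, so it is the full preimage of a locally closed subset $M'\subset M^\reg$. Inside $Y'$, the set $X$ is given by the open conditions $h_{ij}\le c_{ij}$. Hence $X\to M'$ is \'etale, and its image $M_{\nu,\Lambda_\nu}$ is open in $M'$.
\end{proof}

\begin{prop}\label{rho}
The map $\rho:\cQ\to X$, $(x,q)\mapsto([\phi],x)$, where $\phi$ is an isomorphism of $E$ onto $\ker q$, is a smooth surjective morphism.
\end{prop}

\begin{proof}
We solve $q\phi=0$ in two ways, using that a map of vector bundles of constant rank over a reduced base has a subbundle as its kernel.

For $(x,q)\in\cQ$, the solutions $\phi\in A$ form the line $\Hom(E,\ker q)$. These lines make up a subbundle of $\cQ\times A$, so $\rho$ is a morphism. It is surjective by the definition of $X$.

For $([\phi],x)\in X$, the solutions $q\in\cH_x$ form the space $\Hom(\coker\phi,T_x)\simeq\End(T_x)$, whose dimension depends only on $\Lambda_\nu$. These spaces make up a vector bundle $\cV\to X$. Let $\cV^\circ\subset\cV$ be the open subset where $q$ is surjective. Such a $q$ induces a surjection $\coker\phi\to T_x$ of sheaves of equal length, so $\ker q=\phi(E)$. Forgetting $[\phi]$ thus gives a morphism $\cV^\circ\to\cQ$, with inverse $(x,q)\mapsto(\rho(x,q),q)$. Therefore $\rho$ is the projection to $X$ from an open subset of a vector bundle.
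\end{proof}

\begin{theorem}\label{fibration}
The varieties $X$ and $M_{\nu,\Lambda_\nu}$ are smooth. The morphisms $X\to B$ and $\delta:M_{\nu,\Lambda_\nu}\to S^{rD}_\nu C$ are smooth and surjective.
\end{theorem}

\begin{proof}
By Proposition \ref{nonempty}, $\cQ$ is smooth and the composition $\cQ\xrightarrow{\rho}X\to B$ is a surjective submersion. Since $\rho$ is smooth and surjective, $X$ is smooth and $X\to B$ is a surjective submersion. The statements about $M_{\nu,\Lambda_\nu}$ follow, because the \'etale surjections $X\to M_{\nu,\Lambda_\nu}$ and $B\to S^{rD}_\nu C$ form a commutative square with $X\to B$ and $\delta$.
\end{proof}

\subsection{Symplectic leaves in $M^\reg$}\label{sec:proj}

\begin{theorem}\label{leaves}
Every nonempty $F_T$ is a smooth irreducible locally closed subvariety of $M^\reg$, whose tangent space at $[\phi]$ is $W_\phi/\CC\phi$. These subvarieties are the symplectic leaves of $M^\reg$. A leaf of type $(\nu,\Lambda_\nu)$ exists if and only if $l_{\max}(\Lambda_\nu)\le r$.
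\end{theorem}

\begin{proof}
Clearly $F_{T_x}\neq\emptyset$ if and only if $\cQ_x\neq\emptyset$. Since $B\ne\emptyset$, Proposition \ref{nonempty} shows that the types of the sheaves $T$ with $F_T\ne\emptyset$ are exactly those with $l_{\max}(\Lambda_\nu)\le r$.

Let $T=T_x$ be such a sheaf. As a fiber of $X\to B$, the set $F_T$ is locally closed and smooth. By Proposition \ref{rho}, $\rho_x:\cQ_x\to F_T$ is a surjective submersion from an open subset of the vector space $\Hom(E(D),T)$. So $F_T$ is irreducible, and its tangent space at $[\phi]=\rho_x(q)$ is the image of $d\rho_x$.

Differentiating $q\phi=0$, we see that $d\rho_x$ sends $q'\in\Hom(E(D),T)$ to the class of a vector $v\in A$ satisfying
\begin{equation}\label{tangent}
qv+q'\phi=0 .
\end{equation}
This equation determines $v$ modulo $\Hom(E,\ker q)=\CC\phi$. So the tangent space consists of the classes of those $v$ for which \eqref{tangent} has a solution $q'$.

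Choose an affine open set $C_0\subset C$ containing the support of $T$. Since $E(D)|_{C_0}$ is projective and $q$ is surjective, the maps $q'$ are exactly the maps $qa$ with $a\in\Gamma(C_0,\fg)$. Equation \eqref{tangent} becomes $q(v+a\phi)=0$, which means that $v+a\phi=\phi b$ for some $b\in\Gamma(C_0,\fg)$. Thus it is solvable if and only if $v$ is a section of $\fg\phi+\phi\fg$ over $C_0$. Outside the support of $T$ the map $\phi$ is invertible, so this sheaf equals $\fg(D)$ there. The condition is therefore $v\in W_\phi$.

By Proposition \ref{image}, the tangent spaces of $F_T$ are the images of $\Pi$. The nonempty sets $F_T$ are connected and partition $M^\reg$, so by (C) they are the symplectic leaves.
\end{proof}

\subsection{Symplectic leaves in $A^\reg$}\label{sec:aff}

\begin{corollary}\label{affine}
For a nonzero $s\in H^0(C,\cO(rD))$, let $S=\det^{-1}(s)$ and let $\pi:S\to M^\reg$ be the projection. As $s$ and $T$ vary, the connected components of the sets $\pi^{-1}(F_T)$ are precisely the symplectic leaves of $A^\reg$.
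\end{corollary}

\begin{proof}
Suppose that $\pi^{-1}(F_T)\ne\emptyset$. By Theorem \ref{leaves}, the cone $\wt F\subset A^\reg$ over $F_T$ is smooth, with tangent space $W_\phi$ at $\phi$. For all $\phi\in\wt F$ the section $\det\phi$ has the same divisor as $s$, so $\det\phi=f(\phi)s$ for an invertible function $f$ on $\wt F$. The formula for the derivative of a determinant gives $df_\phi=f(\phi)\tau$ on $W_\phi$, and $\tau\ne0$. Hence $\pi^{-1}(F_T)=f^{-1}(1)$ is smooth, with tangent space $\ker(\tau:W_\phi\to\CC)$. This is $\im\wt\Pi_\phi$ by Proposition \ref{image}. The components in question partition $A^\reg$, so (C) applies.
\end{proof}

\end{document}
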